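\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{intuition}{Intuition}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ecal}{\mathcal E}

\begin{document}

\title[Return Sets of Maps of Zero Entropy]
{A Power Saving in the Dynamical Mordell--Lang Problem for Maps of Zero Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\dashrightarrow X$ be a dominant rational map with first dynamical degree~$1$, defined over a field of any characteristic, and let $V\subseteq X$ be a subvariety. We prove that, apart from finitely many arithmetic progressions of times, an $f$-orbit visits $V$ only $O(N^{1-c})$ times in any $N$ consecutive steps. The exponent $c>0$ and the implied constant are explicit in terms of the degree growth of~$f$. We give applications to heights along orbits and to zeros of recurrence sequences. For maps of arbitrary dynamical degree, we prove that a Zariski dense orbit remains Zariski dense when it is restricted to prime times.
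\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Let $X$ be a projective variety over a field~$k$, let
\[
f:X\dashrightarrow X
\]
be a rational map, and let $P\in X(k)$ be a point whose forward orbit is well defined. This article is about how often the orbit of~$P$ can visit a given subvariety when no periodicity forces it to do so. We start with the relevant definitions.

\begin{definition}
The \emph{return set} of a Zariski closed set $V\subseteq X$ is
\[
\Rcal:=\bigl\{n\in\NN : f^n(P)\in V\bigr\},
\]
where $\NN=\{0,1,2,\ldots\}$. A return time $n\in\Rcal$ is \emph{exceptional} if there is no $a\ge1$ such that $n+a\NN\subseteq\Rcal$. We write $\Ecal$ for the set of exceptional return times.
\end{definition}

The set $\Rcal\smallsetminus\Ecal$ is always the union of a finite set and finitely many arithmetic progressions; see Lemma~\ref{lemma:progressions}(b). So the dynamical Mordell--Lang conjecture may be phrased as follows.

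\begin{conjecture}[Dynamical Mordell--Lang; see \cite{BGTbook}]
\label{conjecture:DML}
If $k$ has characteristic~$0$, then $\Ecal$ is finite.
\end{conjecture}

Conjecture~\ref{conjecture:DML} is known for \'etale maps~\cite{BGTetale} and for various other families; see~\cite{BGTbook}, and see~\cite{XYZ,Zhang} for recent work on split maps. It is open even for the simplest maps of zero entropy. For example, the maps $(t,v)\mapsto\bigl(t+1,T(t)v\bigr)$, with $T$ a matrix of rational functions, encode the Skolem--Mahler--Lech problem for recurrences with polynomial coefficients. In positive characteristic, $\Ecal$ can be infinite, but it is expected to be very sparse. Bounds by a power of $\log N$ are known for self-maps of semiabelian varieties defined over finite fields~\cite{GOSS}.

The estimate available for arbitrary maps is that $\Ecal$ has Banach density zero~\cite{BGTnoeth,BHS,Petsche}. We replace this with a power saving for every map of zero entropy, in every dimension and every characteristic. Here is a summary of our results, in which $\lambda_1(f)$ denotes the first dynamical degree.

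\begin{theorem}
\label{theorem:summary}
Assume that $f$ is dominant.
\begin{itemize}
\item[(a)]
If $\lambda_1(f)=1$, then there are constants $C,c>0$, depending only on $f$ and the projective embedding of~$X$, such that
\[
\#(\Ecal\cap I)\le C\deg(V)\,N^{1-c}
\]
for all $P$, all $V$, and every set $I$ of $N$ consecutive integers.
\item[(b)]
Suppose that $\lambda_1(f)=1$, that $k$ is a number field, that the orbit of $P$ is Zariski dense, and that $\varphi\in k(X)$ is non-constant. Then there is an $\epsilon>0$ such that
\[
h\bigl(\varphi(f^n(P))\bigr)>\epsilon\log N
\]
for all but $O(N^{1-\epsilon})$ of the integers $0\le n<N$.
\item[(c)]
With no assumption on $\lambda_1(f)$, if the orbit of $P$ is Zariski dense in~$X$, then so is the set $\bigl\{f^p(P):\text{$p$ prime}\bigr\}$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), combine Theorem~\ref{theorem:main} and Remark~\ref{remark:Hu}. For (b), combine Corollary~\ref{corollary:heights} and Remark~\ref{remark:Hu}. For (c), see Theorem~\ref{theorem:primes}.
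\end{proof}

\begin{intuition}
If the orbit visits $V$ often, then many visits are followed by another visit a short time~$a$ later. These visits take place in $V\cap f^{-a}(V)$, which has smaller dimension than~$V$. For a map of zero entropy this intersection has only polynomially many components, so a power saving survives an induction on the dimension.
\end{intuition}

\begin{remark}
These results fall short of Conjecture~\ref{conjecture:DML}: we do not prove that $\Ecal$ is finite for any new class of maps. The uniform estimate behind~(a) also applies over finite fields, where a positive power of~$N$ is unavoidable; see Example~\ref{example:Singer}.
\end{remark}

The article is organized as follows. Section~\ref{section:notation} fixes notation and states the uniform estimate, and Section~\ref{section:polynomial} proves it. Section~\ref{section:applications} treats heights and recurrence sequences, and Section~\ref{section:primes} treats prime times. Appendix~\ref{appendix:progressions} contains the elementary facts about arithmetic progressions that we use along the way.

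We end the introduction with a comment on the method.

\begin{remark}[Earlier Work]
Passing from $V$ to $V\cap f^{-a}(V)$ by the pigeonhole principle is the device used by Bell, Ghioca, and Tucker~\cite{BGTnoeth} to prove density zero, and it is akin to Szemer\'edi's cube lemma. In their argument the shift~$a$ stays bounded as $N\to\infty$. Here $a$ grows like a power of~$N$, so the induction has to be uniform in the subvariety. For linear recurrences with polynomial coefficients, related counting results are due to van der Poorten and Shparlinski~\cite{vdPS}. The selection of iterated preimages in general position, which we use in Section~\ref{section:primes}, also appears in the study of integral points in orbits~\cite{Integral}.
\end{remark}

\section{Notation, Definitions and Main Results}
\label{section:notation}

Extending the ground field does not change $\Rcal$ or~$\Ecal$. So unless we say otherwise, we use the following notation:
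\begin{align*}
k&\quad\text{an algebraically closed field.}\\
X&\quad\text{an irreducible subvariety of $\PP^m$ of dimension $d\ge1$.}\\
f&\quad\text{a morphism $U\to X$, where $U\subseteq X$ is open and non-empty.}\\
U_a&\quad\text{the open set of points whose first $a$ iterates are defined.}\\
P&\quad\text{a point that lies in $U_a$ for every $a\ge1$.}\\
P_n&\quad\text{the point $f^n(P)$.}
\end{align*}
Every $P_n$ lies in every~$U_a$. We do not require $f$ to be dominant.

\begin{definition}
The \emph{degree} of a closed subset of projective space is the sum of the degrees of all of its irreducible components. Degrees in $\PP^m\times\PP^m$ are computed using the Segre embedding.
\end{definition}

\begin{definition}
Let $\Gamma_a\subseteq X\times X$ be the closure of the graph of $f^a:U_a\to X$. We say that $f$ has \emph{polynomial degree growth} if there are real numbers $B\ge1$ and $\kappa\ge0$ such that
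\begin{equation}
\label{eqn:growth}
\deg\Gamma_a\le B a^\kappa\quad\text{for all $a\ge1$.}
\end{equation}
\end{definition}

\begin{remark}
\label{remark:Hu}
Suppose that $f$ is dominant, and let $\deg_i(f^a)$ be the usual $i$th degree relative to the hyperplane class. The Khovanskii--Teissier inequalities give $\deg_i(f^a)\le\deg_1(f^a)^i$ for $i\ge1$, and we have
\[
\deg\Gamma_a=\sum_{i=0}^d\binom di\deg_i(f^a).
\]
So \eqref{eqn:growth} holds for some $B$ and~$\kappa$ if and only if $\deg_1(f^a)$ is bounded by a polynomial in~$a$. A theorem of Hu~\cite[Theorem~1.1]{Hu}, applied on the normalization of~$X$, bounds $\deg_1(f^a)$ by a polynomial in~$a$ times $\lambda_1(f)^a$. Hence every dominant map with $\lambda_1(f)=1$ has polynomial degree growth. This is our only use of~\cite{Hu}.
\end{remark}

Our estimate applies to a set that may be larger than~$\Ecal$.

\begin{definition}
For $N\ge1$ we let
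\[
\Ecal_N:=\bigl\{n\in\Rcal : n+a\NN\not\subseteq\Rcal\ \text{for every $1\le a\le N$}\bigr\}.
\]
Thus $\Ecal\subseteq\Ecal_N$.
\end{definition}

\begin{theorem}
\label{theorem:main}
Suppose that $f$ satisfies~\eqref{eqn:growth}, and let $V\subseteq X$ be a Zariski closed set of dimension at most~$r$. Then for every set $I$ of $N$ consecutive integers,
\[
\#(\Ecal_N\cap I)\le 9\cdot4^r B\cdot\deg(V)\cdot N^{1-(\kappa+2)^{-r}}.
\]
\end{theorem}

The bound depends on neither the point~$P$ nor the field~$k$.

\begin{example}
\label{example:Singer}
For $\kappa=0$ and $r=1$ the exponent in Theorem~\ref{theorem:main} is~$1/2$, and it cannot be lowered. Let $\alpha$ generate $\FF_{q^3}^*$, and on $\PP^2$ take
\[
f[x,y,z]=[\alpha x,\alpha^qy,\alpha^{q^2}z],\quad P=[1,1,1],\quad V=\{x+y+z=0\}.
\]
Then $\deg\Gamma_a=4$ for all~$a$, and $\Rcal$ is the set of $n$ such that $\alpha^n$ has trace~$0$ in~$\FF_q$. By Singer's theorem~\cite{Singer}, $\Rcal$ consists of $q+1$ residue classes modulo $q^2+q+1$, and every non-zero residue is a difference of two of these classes in exactly one way.

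Put $N=q^2+q$. For $1\le a\le N$, the integers $n$, $n+a$, $n+2a$ cannot all lie in~$\Rcal$, since they would give two such representations of~$a$. Hence $\Ecal_N=\Rcal$, and so
\[
\#\bigl(\Ecal_N\cap[0,N)\bigr)\ge q\ge\sqrt{N/2}.
\]
\end{example}

\section{Maps with Polynomial Degree Growth}
\label{section:polynomial}

Before proving Theorem~\ref{theorem:main}, we bound the degree of the locus where two visits are $a$ steps apart. We use three standard facts; see~\cite[Example~8.3.6]{Fulton} and~\cite{Heintz}.
\begin{itemize}
\item[(D1)] Closed subsets of projective space satisfy
\[
\deg(Y\cap Y')\le\deg(Y)\deg(Y').
\]
\item[(D2)] If $Y$ is irreducible and is not contained in the center of a linear projection, then the closure of its image has degree at most $\deg(Y)$.
\item[(D3)] If $W$ is irreducible of dimension~$j$, then
\[
\deg(W\times W)=\binom{2j}{j}\deg(W)^2.
\]
\end{itemize}

\begin{lemma}
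\label{lemma:doublevisit}
Let $W\subseteq X$ be an irreducible closed set of dimension~$j$, let $a\ge1$, and let $W_a$ be the Zariski closure of the set
\[
W_a^\circ:=\bigl\{Q\in W\cap U_a : f^a(Q)\in W\bigr\}.
\]
\begin{itemize}
\item[(a)] We have $\deg(W_a)\le4^j\deg(W)^2\deg(\Gamma_a)$.
\item[(b)] If $W_a=W$ and $P_n\in W$, then $P_{n+ta}\in W$ for all $t\in\NN$.
\end{itemize}
\end{lemma}
\begin{proof}
(a)\enspace
Let $Y=\Gamma_a\cap(W\times W)$. By (D1) and (D3),
\[
\deg(Y)\le4^j\deg(W)^2\deg(\Gamma_a).
\]
Over $U_a$, the set $\Gamma_a$ is the graph of the morphism~$f^a$, so the first projection~$\pi$ maps $Y\cap(U_a\times X)$ onto~$W_a^\circ$. Therefore $W_a$ is the union of the sets $\overline{\pi(Y')}$, where $Y'$ runs over the irreducible components of~$Y$ that meet $U_a\times X$.

In the Segre coordinates $z_{il}=x_iy_l$, the map $\pi$ is given on $\{y_l\ne0\}$ by the linear projection $[z_{0l},\ldots,z_{ml}]$. So (D2) yields $\deg\overline{\pi(Y')}\le\deg(Y')$, and summing over~$Y'$ proves~(a).

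(b)\enspace
The set $W_a^\circ$ is closed in $W\cap U_a$. If it is dense in~$W$, then it equals $W\cap U_a$, that is, $f^a(W\cap U_a)\subseteq W$. Every point of the orbit lies in~$U_a$, so the claim follows by induction on~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We fix $V$, $N$, and~$I$, and we set
\[
C:=9\cdot4^rB\quad\text{and}\quad c_j:=(\kappa+2)^{-j}.
\]
For a closed set $W\subseteq V$ we define
\[
M(W):=\#\bigl\{n\in\Ecal_N\cap I : P_n\in W\bigr\}.
\]
Here and throughout the proof, $\Ecal_N$ is the set attached to~$V$. We prove by induction on $0\le j\le r$ that
\begin{equation}
\label{eqn:induction}
\dim(W)\le j\quad\Longrightarrow\quad M(W)\le C\deg(W)N^{1-c_j}.
\end{equation}
The theorem is the case $W=V$. Both sides of~\eqref{eqn:induction} may be summed over irreducible components, and the $c_j$ are decreasing. So at stage~$j$ it suffices to treat an irreducible $W$ of dimension exactly~$j$.

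Suppose first that $j=0$, so $W$ is a point. If $n<n'$ were both counted by $M(W)$, then $P_n=P_{n'}$, and hence $n+(n'-n)\NN\subseteq\Rcal$. Since $n'-n\le N$, this contradicts $n\in\Ecal_N$. Thus $M(W)\le1$, which gives~\eqref{eqn:induction}.

Now let $j\ge1$. We write $M=M(W)$ and $D=\deg(W)$, and we may assume that $M\ge2$. Let
\[
n_1<n_2<\cdots<n_M
\]
be the integers counted by~$M(W)$, and let
\[
L:=\frac{2N}{M-1}.
\]
The $M-1$ gaps $n_{i+1}-n_i$ add up to less than~$N$, so at least $(M-1)/2$ of them are at most~$L$.

Let $a$ be one of the gaps, so $1\le a\le N$. If $W_a$ were equal to~$W$, then Lemma~\ref{lemma:doublevisit}(b) would give $n_1+a\NN\subseteq\Rcal$, contradicting $n_1\in\Ecal_N$. Since $W$ is irreducible, it follows that
\[
\dim(W_a)\le j-1.
\]
If $n_{i+1}-n_i=a$, then $P_{n_i}\in W_a$. Hence
\begin{align*}
\#\{i:n_{i+1}-n_i=a\}
&\le M(W_a)\\
&\le C\deg(W_a)N^{1-c_{j-1}}
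&&\text{by induction,}\\
&\le 4^rBCD^2a^\kappa N^{1-c_{j-1}}
&&\text{by Lemma~\ref{lemma:doublevisit}(a) and \eqref{eqn:growth}.}
\end{align*}
Summing over $1\le a\le L$ and using $\sum_{a\le L}a^\kappa\le L^{\kappa+1}$, we obtain
\[
\frac{M-1}{2}\le4^rBCD^2\left(\frac{2N}{M-1}\right)^{\kappa+1}N^{1-c_{j-1}}.
\]
Since $4^rBC=(3\cdot4^rB)^2$, this may be rewritten as
\[
\left(\frac{M-1}{2}\right)^{\kappa+2}\le(3\cdot4^rBD)^2N^{\kappa+2-c_{j-1}}.
\]
We take $(\kappa+2)$th roots. Using $2/(\kappa+2)\le1$ and $c_j=c_{j-1}/(\kappa+2)$, we conclude that
\[
M\le1+6\cdot4^rBDN^{1-c_j}\le CDN^{1-c_j}.
\]
This proves~\eqref{eqn:induction}, and with it the theorem.
\end{proof}

\section{Heights and Recurrence Sequences}
\label{section:applications}

The height gap conjecture of Bell, Ghioca, and Satriano~\cite{BGS} predicts that along a Zariski dense orbit, the values of a non-constant rational function have height $\gg\log n$ for all large~$n$. Bell, Hu, and Satriano~\cite{BHS} proved this outside a set of density zero. The uniformity of Theorem~\ref{theorem:main} in~$V$ gives a power saving for the omitted set. We write $h$ for the absolute logarithmic Weil height.

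\begin{corollary}
\label{corollary:heights}
Suppose that $X$, $f$, and $P$ are defined over a number field~$K$, that $f$ satisfies~\eqref{eqn:growth}, and that the orbit of~$P$ is Zariski dense. Let $\varphi\in K(X)$ be non-constant, and let $c=(\kappa+2)^{1-d}$. Then for all but $O(N^{1-c/2})$ of the integers $0\le n<N$, the value $\varphi(P_n)\in K$ is defined and satisfies
\[
h\bigl(\varphi(P_n)\bigr)>\frac{c}{4[K:\QQ]}\log N.
\]
\end{corollary}
\begin{proof}
Write $\varphi=F/G$, where $F$ and $G$ are forms of the same degree~$e$. The sets
\[
V_\infty:=X\cap\{G=0\}
\quad\text{and}\quad
V_\beta:=X\cap\{F-\beta G=0\}\ \text{for $\beta\in K$}
\]
have dimension at most $d-1$ and degree at most $e\deg(X)$. By Lemma~\ref{lemma:progressions}(c), every return time to one of these sets is exceptional. So Theorem~\ref{theorem:main} says that each of them contains $P_n$ for $O(N^{1-c})$ values of $0\le n<N$, with an implied constant that is independent of~$\beta$.

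The number of $\beta\in K$ with $h(\beta)\le\log T$ is $O(T^{2[K:\QQ]})$; see~\cite{Schanuel}. For $T=N^{c/(4[K:\QQ])}$ this is $O(N^{c/2})$. Summing over these~$\beta$ and adding the contribution of~$V_\infty$ completes the proof.
\end{proof}

Our second application is to linear recurrences whose coefficients are themselves linear recurrence sequences. This includes polynomial coefficients, and more generally coefficients that are polynomials in $n,q_1^n,\ldots,q_t^n$.

\begin{corollary}
\label{corollary:recurrences}
Let $b_0(n),\ldots,b_\ell(n)$ be sequences in a field~$k$, each satisfying a linear recurrence with constant coefficients, where $\ell\ge1$ and $b_\ell(n)\ne0$ for all~$n$. Let $(u_n)$ be a solution of
\[
b_\ell(n)u_{n+\ell}+\cdots+b_1(n)u_{n+1}+b_0(n)u_n=0.
\]
Then there is a $c>0$ such that $\{n:u_n=0\}$ is the union of finitely many arithmetic progressions and a set that has $O(N^{1-c})$ elements in every interval of length~$N$.
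\end{corollary}
\begin{proof}
Choose an $s\times s$ matrix~$A$, a vector $y_0\in k^s$, and linear forms $L_0,\ldots,L_\ell$ such that $b_i(n)=L_i(A^ny_0)$. On the open set $\{L_\ell(y)\ne0\}$ of $\mathbb A^s\times\mathbb A^\ell\subset\PP^{s+\ell}$, define
\[
f(y;v_0,\ldots,v_{\ell-1})
=\Bigl(Ay;\ v_1,\ldots,v_{\ell-1},\,-\frac{1}{L_\ell(y)}\sum_{i<\ell}L_i(y)v_i\Bigr).
\]
The point $P=(y_0;u_0,\ldots,u_{\ell-1})$ has a well-defined orbit, and $u_n=0$ if and only if $P_n$ lies on the hyperplane $v_0=0$.

We can write $f(y;v)=\bigl(Ay;\,T(y)v/L_\ell(y)\bigr)$ for a matrix~$T$ of linear forms, and then
\[
f^a(y;v)=\left(A^ay;\ \frac{T(A^{a-1}y)\cdots T(Ay)T(y)v}{L_\ell(A^{a-1}y)\cdots L_\ell(Ay)L_\ell(y)}\right).
\]
Thus $f^a$ is given by forms of degree at most $a+1$, so $\deg\Gamma_a\le(a+2)^{s+\ell}$. The result now follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:progressions}(b).
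\end{proof}

\section{Orbits at Prime Times}
\label{section:primes}

If $f$ has polynomial degree growth, then Theorem~\ref{theorem:main} implies that a Zariski dense orbit avoids any given proper subvariety at almost all prime times. For general maps, the density zero theorem gives no information of this sort, since the primes themselves have Banach density zero. The following result has no hypothesis on degrees.

\begin{theorem}
\label{theorem:primes}
If the orbit of $P$ is Zariski dense in~$X$, then the set $\{P_p:\text{$p$ prime}\}$ is Zariski dense in~$X$.
\end{theorem}

We compare the clustering of primes with the following lack of clustering for return times.

\begin{proposition}
\label{proposition:generalposition}
Suppose that the orbit of $P$ is Zariski dense, let $V\subsetneq X$ be a closed set, and let $\ell,q\ge1$. Then there are positive multiples $a_1<\cdots<a_\ell$ of~$q$ such that
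\[
\#\{i : n+a_i\in\Rcal\}\le d\quad\text{for every $n\in\NN$.}
\]
\end{proposition}
\begin{proof}
We choose the $a_i$ one at a time, so that for every set $J$ of indices already used, the closed set
\[
Z_J:=\overline{\bigl\{P_n : n+a_j\in\Rcal\ \text{for all $j\in J$}\bigr\}}
\]
satisfies
\begin{equation}
\label{eqn:dimZJ}
\dim(Z_J)\le d-\#J.
\end{equation}
A set of negative dimension is understood to be empty, so the case $\#J=d+1$ of~\eqref{eqn:dimZJ} gives the proposition. At the start only $Z_\emptyset=X$ occurs.

Suppose that $a_1,\ldots,a_i$ have been chosen. Each irreducible component of each $Z_J$ contains a point of the orbit. So there is a finite set $S\subset\NN$ such that every such component contains $P_s$ for some $s\in S$. The map $f$ is dominant, since it has a dense orbit, and hence
\[
O:=\bigcap_{s\in S}\bigl\{Q\in U_s : f^s(Q)\notin V\bigr\}
\]
is a non-empty open subset of~$X$. By Lemma~\ref{lemma:progressions}(c), there is a positive multiple $a$ of~$q$, larger than the ones already chosen, with $P_a\in O$. This means that
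\[
f^a(P_s)=f^s(P_a)\notin V\quad\text{for all $s\in S$.}
\]

We set $a_{i+1}=a$. Let $W$ be an irreducible component of~$Z_J$. The set
\[
\bigl\{Q\in W\cap U_a : f^a(Q)\in V\bigr\}
\]
is closed in $W\cap U_a$ and omits some point $P_s$ of $W\cap U_a$. Its closure therefore has dimension less than $\dim(W)$. As $W$ varies, these closures cover $Z_{J\cup\{i+1\}}$, which proves~\eqref{eqn:dimZJ} for the new index sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:primes}]
A finite set of integers is \emph{admissible} if it omits at least one residue class modulo every prime. The Maynard--Tao theorem~\cite{Maynard} gives an integer $\ell=\ell(d)$ with the following property: for every admissible set $\{a_1,\ldots,a_\ell\}$ of $\ell$ integers, there are infinitely many $n\in\NN$ such that at least $d+1$ of the numbers $n+a_i$ are prime.

Let $V\subsetneq X$ be closed. We apply Proposition~\ref{proposition:generalposition} with this~$\ell$ and with $q=\ell!$. The resulting set is admissible, since it occupies a single class modulo each prime $p\le\ell$, and at most $\ell$ classes modulo each prime $p>\ell$. So for some~$n$, at least $d+1$ of the numbers $n+a_i$ are prime, while at most $d$ of them lie in~$\Rcal$. Hence there is a prime~$p$ with $P_p\notin V$.
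\end{proof}

\appendix

\section{Orbits Along Arithmetic Progressions}
\label{appendix:progressions}

The following facts are standard, and we include the proofs for completeness. By a \emph{progression} we mean a set $n+a\NN$ with $n\ge0$ and $a\ge1$. For $A\subseteq\NN$, we write $Z(A)$ for the Zariski closure of $\{P_n:n\in A\}$.

\begin{lemma}
\label{lemma:progressions}
\leavevmode
\begin{itemize}
\item[(a)] There are integers $n_0\ge0$ and $q\ge1$ such that the progressions $A_i:=n_0+i+q\NN$, for $i\ge0$, satisfy $Z(A)=Z(A_i)$ for every progression $A\subseteq A_i$.
\item[(b)] For every closed set $V\subseteq X$, the set $\Rcal\smallsetminus\Ecal$ is the union of a finite set and finitely many progressions.
\item[(c)] If the orbit of $P$ is Zariski dense, then $Z(A)=X$ for every progression~$A$.
\end{itemize}
\end{lemma}
\begin{proof}
(a)\enspace
Since $X$ is noetherian, we can choose a progression $A_0=n_0+q\NN$ for which $Z(A_0)$ is minimal. Then $Z(A')=Z(A_0)$ for every progression $A'\subseteq A_0$. A progression in $A_i$ has the form $A'+i$ for such an~$A'$. The points $P_n$ with $n\in A'$ are dense in $Z(A_0)\cap U_i$, so the continuity of $f^i$ on~$U_i$ gives
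\[
Z(A'+i)=\overline{f^i\bigl(Z(A_0)\cap U_i\bigr)}.
\]
The right-hand side does not depend on~$A'$.

(b)\enspace
The progressions $A_0,\ldots,A_{q-1}$ cover all integers $n\ge n_0$. If $Z(A_i)\subseteq V$, then $A_i\subseteq\Rcal\smallsetminus\Ecal$. Conversely, suppose that some $n\in A_i$ satisfies $n+a\NN\subseteq\Rcal$. Then (a) gives
\[
Z(A_i)=Z(n+aq\NN)\subseteq V.
\]
So each $A_i$ is either contained in $\Rcal\smallsetminus\Ecal$ or disjoint from it.

(c)\enspace
The irreducible variety $X$ has positive dimension, and it is the union of $Z(A_0),\ldots,Z(A_{q-1})$ and a finite set. Hence $Z(A_i)=X$ for some~$i$. Since $f$ is dominant, it follows that $Z(A_j)=X$ for all $j\ge i$. Every progression contains a progression that lies in one of these~$A_j$, and so (c) follows from~(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS}
J.~P. Bell, D.~Ghioca, and M.~Satriano.
Dynamical uniform bounds for fibers and a gap conjecture.
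\emph{Int. Math. Res. Not.}, 2021.

\bibitem{BGTetale}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker.
The dynamical Mordell--Lang problem for \'etale maps.
\emph{Amer. J. Math.}, 132(6):1655--1675, 2010.

\bibitem{BGTnoeth}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker.
The dynamical Mordell--Lang problem for Noetherian spaces.
\emph{Funct. Approx. Comment. Math.}, 53, 2015.

\bibitem{BGTbook}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker.
\emph{The Dynamical Mordell--Lang Conjecture}.
Math. Surveys Monogr. 210, Amer. Math. Soc., 2016.

\bibitem{BHS}
J.~P. Bell, F.~Hu, and M.~Satriano.
Height gap conjectures, $D$-finiteness, and a weak dynamical Mordell--Lang conjecture.
\emph{Math. Ann.}, 378, 2020.

\bibitem{Fulton}
W.~Fulton.
\emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{GOSS}
D.~Ghioca, A.~Ostafe, S.~Saleh, and I.~E. Shparlinski.
A sparsity result for the dynamical Mordell--Lang conjecture in positive characteristic.
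\emph{Bull. Aust. Math. Soc.}, 104, 2021.

\bibitem{Heintz}
J.~Heintz.
Definability and fast quantifier elimination in algebraically closed fields.
\emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

\bibitem{Hu}
F.~Hu.
Degree growth of rational and meromorphic self-maps.
arXiv:2610.18094, 2026.

\bibitem{Integral}
\emph{Integral points on the orbits for endomorphisms of projective spaces}.
arXiv:2612.23912, 2026.

\bibitem{Maynard}
J.~Maynard.
Small gaps between primes.
\emph{Ann. of Math. (2)}, 181:383--413, 2015.

\bibitem{Petsche}
C.~Petsche.
On the distribution of orbits in affine varieties.
\emph{Ergodic Theory Dynam. Systems}, 35, 2015.

\bibitem{vdPS}
A.~J. van der Poorten and I.~E. Shparlinski.
On linear recurrence sequences with polynomial coefficients.
\emph{Glasgow Math. J.}, 38, 1996.

\bibitem{Schanuel}
S.~H. Schanuel.
Heights in number fields.
\emph{Bull. Soc. Math. France}, 107(4):433--449, 1979.

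\bibitem{Singer}
J.~Singer.
A theorem in finite projective geometry and some applications to number theory.
\emph{Trans. Amer. Math. Soc.}, 43:377--385, 1938.

\bibitem{XYZ}
J.~Xie, S.~Yang, and A.~Zheng.
Dynamical Mordell--Lang conjecture for split self-maps of affine curve times projective curve.
arXiv:2602.08608, 2026.

\bibitem{Zhang}
Y.~Zhang.
On dynamical Mordell--Lang conjecture for split map.
arXiv:2609.07419, 2026.

\end{thebibliography}

\end{document}
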